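# Rigid representations and the entrance boundary of the multiplicative coalescent with linear deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multiplicative coalescent with linear deletion, blocks of sizes $x$ and $y$ merge at rate $xy$, while a block of size $x$ disappears at rate $\lambda x$. Martin and Ráth represented this process, from any square-summable initial state, by tilting and shifting a random function. We prove their conjecture that the shift is determined path by path, extend the representation to every version of the process started at time $-\infty$, and classify these versions. The non-zero extreme ones are in bijection with the finite measures $\rho$ on $[0,1/\lambda]$ such that $\int c^{-1}\rho(dc)=\infty$. As applications we find all invariant distributions, and we obtain the scaling limit of mean-field frozen percolation with lightning rate $\lambda n^{-1/3}$, proving a conjecture of Ráth, Szőke and Yeo.

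## 1. Introduction

### 1.1. MCLD(λ) and its eternal versions

Let $\ell_2^\downarrow$ be the space of non-increasing, non-negative, square-summable sequences, with the $\ell_2$ distance. The entries of $\mathbf m\in\ell_2^\downarrow$ are sizes of blocks, and their sum is the *mass* of $\mathbf m$. In Aldous's multiplicative coalescent (MC) [1], each pair of blocks merges at a rate equal to the product of their sizes. In MCLD($\lambda$), each block is also deleted at $\lambda$ times its size. We fix $\lambda>0$ throughout. Ráth [13, Proposition 1.1, Theorem 1.2] showed that MCLD($\lambda$) is càdlàg and Feller: its law at time $t$ depends continuously on the initial state.

A process $(\mathbf m_t)_{t\in\mathbb R}$ is an *eternal* MCLD($\lambda$) if it is Markov with these transition probabilities. Every eternal law is a unique mixture of extreme ones [7, Section 10]. We will find all the extreme laws and give each a tilt-and-shift representation.

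### 1.2. Known representations

For a function $h$ on $[0,\infty)$, let $\bar h(x)=\inf_{y\le x}h(y)$. Let $\mathcal E(h)$ be the non-increasing list of the lengths of the maximal intervals on which $\bar h$ is constant and finite. The *tilt* and the *shift* are the commuting operators
$$\mathsf L_th(x)=h(x)+tx,\qquad \Theta_ah(x)=h(a+x)-h(a).$$

Given $\mathbf m\in\ell_2^\downarrow$, take independent exponential variables $E_i$ of rates $m_i$. Let $f_{\mathbf m}$ be the non-increasing càdlàg function which spends length $m_i$ at level $-E_i$ for each $i$, and zero total length at other finite levels. It equals $-\infty$ beyond the mass of $\mathbf m$.

**Proposition 1.1** (Martin and Ráth [11, Theorems 2.8 and 2.13]). *Let $h=f_{\mathbf m}$. Then $(\mathcal E(\mathsf L_th))_{t\ge0}$ is an MC started from $\mathbf m$. Moreover, there is a non-decreasing process $\Phi$, measurable with respect to $h$, such that for*
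$$g_t(x)=h(x+\Phi(t))+(x+\Phi(t)+\lambda)t-\int_0^t\Phi(s)\,ds \tag{1.1}$$
*the process $(\mathcal E(g_t))_{t\ge0}$ is an MCLD($\lambda$) started from $\mathbf m$.*

When the mass is infinite, $\Phi$ is defined in [11] as a limit over finite truncations of $\mathbf m$.

Without deletion, the eternal versions are known. Let $\mathcal I$ be the set of triples $\theta=(\kappa,\tau,\mathbf c)$ where $\kappa\ge0$, $\tau\in\mathbb R$, $c_1\ge c_2\ge\dots\ge0$, $\sum c_i^3<\infty$, and either $\kappa>0$ or $\sum c_i^2=\infty$. Put
$$W^\theta(x)=\sqrt\kappa B(x)+\tau x-\tfrac12\kappa x^2+\sum_i\big(c_i\mathbf 1\{\xi_i\le x\}-c_i^2x\big),$$
where the Brownian motion $B$ and the variables $\xi_i\sim\mathrm{Exp}(c_i)$ are independent. Let $\mathcal M(\theta)$ be the law of the ordered excursion lengths of $W^\theta-\overline{W^\theta}$.

**Proposition 1.2** (Aldous and Limic [2, Theorems 2 and 3, Proposition 7]).

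(i) *The extreme eternal MCs are the constant processes $(y,0,0,\dots)$ and, for each $\theta\in\mathcal I$, a process with law $\mathcal M(\kappa,\tau+t,\mathbf c)$ at time $t$.*

(ii) *Let $\theta\in\mathcal I$, let $\mathbf m^n$ be finite states, and put $\sigma_r=\sum_i(m_i^n)^r$. Suppose that $\sigma_2\to0$, $\sigma_3/\sigma_2^3\to\kappa+\sum c_i^3$, and $m_j^n/\sigma_2\to c_j$ for each $j$. Then the MC started from $\mathbf m^n$, at time $1/\sigma_2+\tau$, converges in law in $\ell_2^\downarrow$ to $\mathcal M(\theta)$.*

### 1.3. Contributions of this paper

- **Tilt-and-shift is well posed for each path.** Theorem 2.1 characterises $\Phi$ without truncation, also for paths with positive jumps. This proves the conjecture in [11, Remark 2.14(iv)].

- **All eternal versions are classified and represented.** Theorems 2.4 and 2.5 are the main results. They extend Proposition 1.1 from $\ell_2^\downarrow$ to the whole entrance boundary.

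- **All invariant distributions are explicit.** The non-zero extreme ones are Gaussian mixtures of the laws $\mathcal M(\kappa,u,\mathbf 0)$, one for each $\kappa>0$ (Corollary 2.6).

- **Critical frozen percolation converges.** Theorem 2.8 identifies the limit, from the empty graph, both on arrival at criticality and afterwards.

### 1.4. Related work

#### 1.4.1. Representations of coalescents

The tilt representation of the standard MC is due to Armendáriz [3] and to Broutin and Marckert [5]. Limic [10] extended it to all eternal MCs. We use her walk in Lemma 3.4, which proves a claim sketched in [11, Claim 6.4]. Processes of the type in Definition 2.2 were introduced, on a half-line, by Joseph [8]. For their relation to $W^\theta$, compare [6].

#### 1.4.2. Reflection with inert drift

Our starting point is that the inverse of $\Phi$ solves the reflection problem for Knight's inert particle [9]. White [15, Theorem 2.1] proved that this problem is well posed for continuous paths, and Theorem 2.1(i) is short once the link is made. A discrete form of the equation is [11, Lemma 5.5]. Our stationary case leads to the diffusion of Banerjee, Burdzy and Duarte [4], whose ergodic theorem we use.

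#### 1.4.3. Frozen percolation

The mean-field model was introduced in [12]. A stationary and a non-stationary eternal scaling limit were announced in [11, Section 1.4.3 and Remark 6.8], but we know of no published proof. Ráth, Szőke and Yeo [14] recently obtained Ornstein–Uhlenbeck fluctuations for lightning rates $(\log n)^{4/3}n^{-1/3}\ll\lambda_n\ll1$. They state the existence of a stationary limit for $\lambda_n=\lambda n^{-1/3}$ as a conjecture [14, Remark 2.29].

### 1.5. Plan of the paper

Section 2 states the results. Section 3 treats paths on a half-line. Section 4 constructs the eternal processes, and Section 5 shows that there are no others. Section 6 contains the applications.

## 2. Main results

### 2.1. Tilt-and-shift of a general path

Let $\mathcal D$ be the set of càdlàg functions $h:[0,\infty)\to\mathbb R$ with $h(0)=0$, no negative jumps, and $\liminf_{x\to\infty}h(x)/x=-\infty$. If $\mathbf m$ has infinite mass, then almost surely $f_{\mathbf m}$ is continuous and lies in $\mathcal D$ [11, Remark 2.14(iv)].

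A random function $h$ has *exponential levels*, with *length law* $\pi$, if $\bar h$ is distributed as $f_{\mathbf m}$ with $\mathbf m\sim\pi$. We define $g_{t-}$ by (1.1) with $\Phi(t-)$ in place of $\Phi(t)$, where $\Phi(0-)=0$.

**Theorem 2.1.** *Let $h\in\mathcal D$.*

(i) *There is exactly one non-decreasing right-continuous $\Phi:[0,\infty)\to[0,\infty)$ for which the functions (1.1) satisfy*
$$g_t(0)=0,\qquad g_{t-}\ge0\text{ on }[0,\Phi(t)-\Phi(t-)],\qquad t\ge0. \tag{2.1}$$
*It is $\Phi_h(t)=\inf\{x:T_h(x)>t\}$, where $T_h$ is the unique locally bounded solution of*
$$\lambda T(x)=\sup_{y\le x}\Big(-h(y)-\int_0^yT\Big)^+. \tag{2.2}$$

(ii) *The maps $\mathsf G_th=g_t=\mathsf L_t\Theta_{\Phi_h(t)}h$ preserve $\mathcal D$. They satisfy $\Phi_h(t+s)=\Phi_h(t)+\Phi_{\mathsf G_th}(s)$ and $\mathsf G_{t+s}=\mathsf G_s\mathsf G_t$.*

(iii) *If $h$ is random and has exponential levels, then so does each $\mathsf G_th$, and $(\mathcal E(\mathsf G_th))_{t\ge0}$ is an MCLD($\lambda$). For $h=f_{\mathbf m}$, the function $\Phi_h$ is the one in Proposition 1.1.*

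One may think of $T_h(x)$ as the time at which the point $x$ is deleted.

### 2.2. Tilt-and-shift representation of eternal versions

We write $|\rho|$ for the total mass of a measure $\rho$. Integrands in the variable $c$ are extended to $c=0$ by continuity, with $1/0=\infty$.

**Definition 2.2.** Let $\Lambda$ be a finite measure on $[0,\infty)$ with all exponential moments finite and $\int c^{-1}\Lambda(dc)=\infty$. Let $M$ be the centred càdlàg process on $\mathbb R$ with independent increments such that $M(0)=0$ and, for compactly supported step functions $\phi$,
$$\log\mathbb E\,e^{i\int\phi\,dM}=\iint\frac{e^{ic\phi(x)}-1-ic\phi(x)}{c^2}\,e^{-cx}\,\Lambda(dc)\,dx. \tag{2.3}$$
For $\beta\in\mathbb R$, set
$$\tau_*(x)=\beta-\int\frac{1-e^{-cx}}c\,\Lambda(dc),\qquad X^{\Lambda,\beta}(x)=M(x)+\int_0^x\tau_*.$$

Let $\mathcal R$ be the set of finite measures $\rho$ on $[0,1/\lambda]$ with $\int c^{-1}\rho(dc)=\infty$. For $\rho\in\mathcal R$, let $X^\rho=X^{\Lambda,\beta}$ with $\Lambda(dc)=(1-\lambda c)\rho(dc)$ and $\beta=-\lambda|\rho|$. Equivalently,
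$$X^\rho(x)=M(x)-\lambda T_*(x)-\int_0^xT_*,\qquad T_*(x)=\int\frac{1-e^{-cx}}c\,\rho(dc). \tag{2.4}$$
The function $T_*$ is an increasing bijection of $\mathbb R$.

**Definition 2.3.** A *clock* for a càdlàg path $X$ on $\mathbb R$ is a continuous non-decreasing surjection $T:\mathbb R\to\mathbb R$ for which there is a function $Z$ with
$$Z\ge0,\qquad dZ=dX+\lambda\,dT+T\,dx,\qquad \int Z\,dT=0. \tag{2.5}$$
This $Z$ is unique. We put $\Phi(t)=\inf\{x:T(x)>t\}$.

A random clock is *non-anticipating* if, for each $x$, the increments of $X$ on $[x,\infty)$ are independent of the restrictions to $(-\infty,x]$ of $T$, $Z$ and the increments of $X$, taken jointly.

We will select a clock for $X^\rho$ by the boundary condition
$$\lim_{t\to-\infty}|t|\,e^{\Phi(t)/\lambda}=\lambda\,\rho(\{1/\lambda\}). \tag{2.6}$$

**Theorem 2.4.** *Let $\rho\in\mathcal R$.*

(i) *On a suitable probability space, $X^\rho$ has a non-anticipating clock $T$ satisfying (2.6). The law of $(X^\rho,T)$ is determined by $\rho$.*

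(ii) *If $\rho$ is not a multiple of $\delta_0$, then almost surely $X^\rho$ has exactly one clock satisfying (2.6).*

(iii) *The functions $g_t=\mathsf L_t\Theta_{\Phi(t)}X^\rho$, restricted to $[0,\infty)$, satisfy $g_t=\mathsf G_{t-s}g_s$ for all $s\le t$. The process $\mathbf m^\rho_t=\mathcal E(g_t)$, $t\in\mathbb R$, is an eternal MCLD($\lambda$).*

Let $P^\rho$ be the law of $\mathbf m^\rho$. Our main theorem says that this list is complete.

**Theorem 2.5.** *The extreme eternal MCLD($\lambda$) laws are exactly the law of the zero process and the laws $P^\rho$, $\rho\in\mathcal R$. Different measures $\rho$ give different laws.*

**Corollary 2.6.** *The invariant distributions of MCLD($\lambda$) are exactly the mixtures of the point mass at the zero state and the laws*
$$\pi_\kappa=\int_{\mathbb R}\mathcal M(\kappa,u,\mathbf 0)\,\sqrt{\frac{\lambda}{\pi\kappa}}\;e^{-\lambda(u+\lambda\kappa)^2/\kappa}\,du,\qquad\kappa>0.$$
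*The stationary process with marginal $\pi_\kappa$ is $\mathbf m^{\kappa\delta_0}$.*

**Remark 2.7.** Deletion changes the boundary in two ways. The deterministic sequence $\mathbf c$ of Proposition 1.2 is replaced by a Poisson process, and the jump sizes must be smaller than $1/\lambda$.

For every $\rho$ the evolution of $g_t$ is deterministic. For $\rho=\kappa\delta_0$ we do not decide whether $T$ is a function of $X^\rho$ alone.

### 2.3. Scaling limit of frozen percolation

Start with $n$ isolated vertices. Each edge between surviving vertices appears at rate $1/n$, and each component of size $k$ is removed at rate $\lambda n^{-1/3}k$. Let $\mathbf M_n(t)$ be the ordered component sizes. The *window process* $\Omega_n(t)$ is $t/n$ times the number of surviving vertices.

**Theorem 2.8.** *Suppose that $t_n\to t\in[1,\infty)$ and*
$$n^{1/3}(t_n-1)-\tfrac\lambda3\log n\to r\in(-\infty,\infty].$$
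*Put $b=0$ if $r=\infty$, and otherwise let $b>0$ solve $\lambda(1+b+\log(\lambda b))=-r$. Let $\rho=t^2\delta_0+b\,\delta_{1/\lambda}$ and $U_s=s-\lambda|\rho|-t^2\Phi(s)$, with $\Phi$ from Theorem 2.4. Then, as processes in $s\in\mathbb R$,*
$$n^{1/3}\big(\Omega_n(t_n+sn^{-1/3})-1\big)\Rightarrow U_s/t,\qquad n^{-2/3}\mathbf M_n(t_n+sn^{-1/3})\Rightarrow\mathbf m_s^\rho.$$
*The first convergence is in the Skorokhod $J_1$ topology, and the second is for finite-dimensional distributions in $\ell_2^\downarrow$. If $r=\infty$, both limits are stationary and $U_s/t\sim\mathcal N(-\lambda t,1/(2\lambda))$.*

## 3. Rigid representations: paths on a half-line

In Section 3.1 we prove the deterministic parts of Theorem 2.1. In Section 3.2 we prove part (iii) and collect facts about exponential levels.

### 3.1. The reflection problem

**Lemma 3.1.** *For any real-valued càdlàg $h$, equation (2.2) has a unique locally bounded solution, and*
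$$\sup_{[0,x]}|T_h-T_{h'}|\le\lambda^{-1}e^{x/\lambda}\sup_{[0,x]}|h-h'|. \tag{3.1}$$
*It is the only non-decreasing càdlàg $T$, with $T(0-)=0$, such that $Z=h+\lambda T+\int_0^\cdot T$ satisfies $Z\ge0$ and $\int Z\,dT=0$. If $h(0)\ge0$ and $h$ has no negative jumps, then $T_h$ is continuous and $T_h(0)=0$.*

*Proof.* Replacing $(h,T)$ by $(h',T')$ changes the right side of (2.2) by at most $\sup_{[0,x]}|h-h'|+\int_0^x|T-T'|$. Picard iteration and Gronwall's inequality give the first assertion. The rest is Skorokhod's reflection lemma for the path $h+\int_0^\cdot T$. ∎

If (2.5) holds on $[a,\infty)$, the lemma gives
$$T(a+\cdot)-T(a)=T_h\quad\text{for}\quad h=Z(a)+\mathsf L_{T(a)}\Theta_aX. \tag{3.2}$$
Hence solutions of (2.5) depend continuously on $X$ and on their value at $a$. In particular, locally uniform limits of solutions are solutions.

*Proof of Theorem 2.1(i) and (ii).* Suppose that $\Phi$ is strictly increasing and unbounded, with continuous inverse $T$. Put $Z=h+\lambda T+\int_0^\cdot T$. For $x\in[\Phi(t-),\Phi(t)]$ we have $T(x)=t$ and $\int_0^xT=tx-\int_0^t\Phi$, so that $Z(x)=g_{t-}(x-\Phi(t-))$. Thus (2.1) says exactly that $Z\ge0$ and $Z(\Phi(t))=0$ for all $t$.

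Any solution of (2.1) is strictly increasing, since $g_t(0)$ grows at rate $\lambda$ while $\Phi$ is constant. It is unbounded since $h(\Phi(t))\le-\lambda t$. Also $\int Z\,dT=\int Z(\Phi(t))\,dt=0$. Therefore $T=T_h$.

Conversely, $Z\ge0$ gives $(\lambda+x)T_h(x)\ge-h(x)$, so $T_h$ is unbounded and $\Phi_h$ is finite. As $T_h$ is continuous, $\Phi_h$ is strictly increasing and unbounded. The function $T_h$ increases immediately after $\Phi_h(t)$, so right-continuity gives $Z(\Phi_h(t))=0$. This proves (i). Part (ii) follows from (3.2) with $a=\Phi_h(t)$. ∎

**Lemma 3.2.** *Let $h\in\mathcal D$ and $a=\Phi_h(t)$. Then $T_{\bar h}=T_h$, the function $h$ is continuous at $a$, and*
$$\overline{\Theta_ah}=\Theta_a\bar h,\qquad\overline{\mathsf G_th}=\overline{\mathsf G_t\bar h}.$$

*Proof.* For non-decreasing $I$ we have $\overline{h+I}=\overline{\bar h+I}$. Taking $I=\int_0^\cdot T_h$ gives $T_{\bar h}=T_h$. The functions $Z$ belonging to $h$ and to $\bar h$ both vanish at $a$, so $h(a)=\bar h(a)$. This gives the first identity, and the second follows with $I(x)=tx$. A positive jump at $a$ would force $Z(a-)<0$. ∎

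### 3.2. Exponential levels

Let $S_h(y)=\inf\{x:h(x)<-y\}$ for $y\ge0$. This function determines $\bar h$, and
$$S_{f_{\mathbf m}}(y)=\sum_im_i\mathbf 1\{E_i\le y\}.$$
If $h_n\to h\in\mathcal D$ locally uniformly, then $S_{h_n}\to S_h$ at the positive continuity points of $S_h$.

**Lemma 3.3.** *Let $h_n$ have exponential levels, with length laws converging weakly to $\pi$ on $\ell_2^\downarrow$. Suppose that almost surely $S_{h_n}\to S_h$ at the positive continuity points of $S_h$. Then $h$ has exponential levels with length law $\pi$.*

*Proof.* Realise the lengths so that $\mathbf m^n\to\mathbf m$ almost surely. Take $E_i^n=e_i/m_i^n$, with independent standard exponentials $e_i$. Each term of $S_{f_{\mathbf m^n}}(y)$ converges almost surely. Given the lengths, the terms with $i>k$ have total mean at most $y\sum_{i>k}(m_i^n)^2$, which tends to zero as $k\to\infty$, uniformly in $n$. So $S_{f_{\mathbf m^n}}(y)\to S_{f_{\mathbf m}}(y)$ in probability. The right-continuous processes $S_h$ and $S_{f_{\mathbf m}}$ therefore have the same law. ∎

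*Proof of Theorem 2.1(iii).* By Lemma 3.2 and conditioning, we may take $h=f_{\mathbf m}$ with $\mathbf m$ fixed and of infinite mass. Let $f^n$ be built from the first $n$ blocks, with the same $E_i$.

Relabel the blocks of a finite state in increasing order of $E_i$. By [11, Lemma 5.5], their deletion times under tilt-and-shift satisfy
$$\lambda t_i=\max\Big(\lambda t_{i-1},\;E_i-\sum_{j<i}m_jt_j\Big),\qquad t_0=0. \tag{3.3}$$
Thus the function equal to $t_i$ on the $i$th step of $f^n$ solves (2.2) on the interval where $f^n$ is finite. We have $f^n\to h$ locally uniformly [11, Lemma 5.3]. By (3.1), the truncated shifts converge to $\Phi_h$ at its continuity points. So $\Phi_h$ is the shift of Proposition 1.1, and $\mathcal E(\mathsf G_th)$ is an MCLD($\lambda$).

For finite states, the function at time $t$ has exponential levels [11, Corollary 3.15 and Remark 3.20]. This also holds without deletion. For all but countably many $t$, the truncated functions converge almost surely and locally uniformly to $\mathsf G_th$. For such $t$, the Feller property and Lemma 3.3 show that $\mathsf G_th$ has exponential levels. The other $t$ follow by right-continuity and Lemma 3.3. ∎

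**Lemma 3.4.** *For $\theta\in\mathcal I$, almost surely $W^\theta\in\mathcal D$. It has exponential levels with length law $\mathcal M(\theta)$, and this law is carried by states of infinite mass.*

*Proof.* The variance of $W^\theta(x)$ is $O(x)$, while $\mathbb EW^\theta(x)/x\to-\infty$. This gives the first assertion.

Let $(c^n_i)$ consist of $c_1,\dots,c_n$ and $\lfloor\kappa n^3\rfloor$ copies of $1/n$. Put $s_n=\sum_i(c_i^n)^2$, which tends to infinity, and $m_i^n=c_i^n/s_n$. These states satisfy the hypotheses of Proposition 1.2(ii), with $1/\sigma_2=s_n$. Take $\xi^n_i\sim\mathrm{Exp}(c_i^n)$ and $E_i=s_n\xi_i^n$, and let $h_n=\mathsf L_{s_n+\tau}f_{\mathbf m^n}$. As recalled above, $h_n$ has exponential levels. Its length law tends to $\mathcal M(\theta)$.

Define
$$A_n(u)=\sum_im_i^n\mathbf 1\{\xi_i^n\le u\},\qquad Y_n(u)=(s_n+\tau)A_n(u)-s_nu.$$
The value of $h_n$ at the left end of the interval of block $i$ is $Y_n(\xi_i^n-)$. Since $h_n$ increases on each such interval and $Y_n$ decreases between jumps, we get $S_{h_n}=A_n\circ S_{Y_n}$.

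Next,
$$s_n(A_n(u)-u)=\sum_i\big(c_i^n\mathbf 1\{\xi_i^n\le u\}-(c_i^n)^2u\big).$$
The terms from $c_1,\dots,c_n$ converge locally uniformly to the series in $W^\theta$. By the martingale central limit theorem, the remaining terms converge in law to $\sqrt\kappa B(u)-\kappa u^2/2$. In a suitable coupling, therefore, $A_n(u)\to u$ and $Y_n\to W^\theta$ locally uniformly. Lemma 3.3 now applies. The mass is $\lim_{y\to\infty}S_{W^\theta}(y)=\infty$. ∎

**Lemma 3.5.** *If $f=f_{\mathbf m}$ and $\mathbf m$ has infinite mass, then $\Theta_{\Phi_f(t)}f$ has exponential levels.*

*Proof.* Put $Y=-f(\Phi_f(t))$. By (2.2), $T_f$ is constant wherever $f$ is, so $\Phi_f(t)=S_f(Y)$. Since $S_f$ is strictly increasing, $\{Y<y\}=\{T_f(S_f(y))>t\}$. This event depends only on those $E_i$ which are at most $y$. Hence $Y$ is a stopping time for the right-continuous filtration which reveals the $E_i$ by level. Given the past at $Y$, the positive differences $E_i-Y$ are independent and $\mathrm{Exp}(m_i)$. They define $\Theta_{\Phi_f(t)}f$. ∎

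We also record the Markov property of $W^\theta$. The parameter is a measurable function $\vartheta$ of the path. Indeed, the jumps give $\mathbf c$ and the series, and the quadratic and linear growth of the remainder give $\kappa$ and $\tau$. Almost surely, for all $a\ge0$,
$$\vartheta(\Theta_aW^\theta)=\Big(\kappa,\ \tau-\kappa a-\sum_ic_i^2\mathbf 1\{\xi_i\le a\},\ (c_i:\xi_i>a)\Big). \tag{3.4}$$
Given the past at a finite stopping time $a$, the path $\Theta_aW^\theta$ has the law of $W^{\theta'}$, where $\theta'$ is the right side of (3.4). This is the strong Markov property of $B$ and of the exponential variables. Filtrations are always made right-continuous, so $\Phi_h(t)$ is a stopping time: $\{\Phi_h(t)<x\}=\{T_h(x)>t\}$.

## 4. Construction of eternal versions

This section proves Theorem 2.4. Section 4.1 concerns the driving path, and Section 4.2 gives bounds on clocks. In Section 4.3 we construct the clock.

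### 4.1. Preparatory results about $X^{\Lambda,\beta}$

Write $\Lambda_a(dc)=e^{-ca}\Lambda(dc)$, and similarly $\rho_a$. Definition 2.2 gives
$$\Theta_aX^{\Lambda,\beta}\overset d=X^{\Lambda_a,\tau_*(a)}. \tag{4.1}$$
The variance of $M$ per unit length is $-\tau_*'(x)=|\Lambda_x|$. As $x\to\infty$, it follows that $M(x)/x\to0$ and $X^{\Lambda,\beta}(x)/x\to-\infty$ almost surely. The sizes and positions $(c_i,\xi_i)$ of the jumps form a Poisson process of intensity $c^{-2}e^{-cx}\Lambda(dc)\,dx$ on $(0,\infty)\times\mathbb R$.

**Lemma 4.1.**

(i) *The restriction of $X^{\Lambda,\beta}$ to $[0,\infty)$ is a mixture of the processes $W^\theta$, $\theta\in\mathcal I$.*

(ii) *There is a measurable function of a path on $(-\infty,0]$ which almost surely, for all $a$, maps $\Theta_aX^{\Lambda,\beta}$ to the restriction of $\Lambda_a$ to $(0,\infty)$. It does not depend on $\Lambda$ or $\beta$.*

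*Proof.* (i) The sizes of the jumps in $(0,\infty)$ are Poisson with intensity $c^{-3}\Lambda(dc)$. Given the sizes, the positions are independent and $\mathrm{Exp}(c_i)$. Put $\kappa=\Lambda(\{0\})$. Almost surely $\sum c_i^3<\infty$, and $\sum c_i^2=\infty$ if $\kappa=0$. Rearranging the compensator gives $W^\theta$ with
$$\tau=\beta+\lim_{\varepsilon\to0}\Big(\sum_{c_i>\varepsilon}c_i^2-\int_{c>\varepsilon}c^{-1}\Lambda(dc)\Big).$$
This martingale limit exists because $\int c\,\Lambda(dc)<\infty$.

(ii) Take the vague limit on $(0,\infty)$, as $L\to\infty$, of
$$\frac1L\sum_{-L<\xi_i\le0}c_i^2e^{c_i\xi_i}\delta_{c_i}.$$
Against a continuous test function $\varphi$ of compact support, the unit intervals contribute independent terms with mean $\int\varphi\,d\Lambda$ and bounded variance. The strong law of large numbers gives the case $a=0$. A shift by $a$ multiplies the limit by $e^{-ca}$. ∎

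The next lemma explains the threshold $1/\lambda$. For a clock, put $H(x)=e^{x/\lambda}(\lambda T(x)-Z(x))$. By (2.5),
$$dH=-e^{x/\lambda}\big(dX+\lambda^{-1}Z\,dx\big). \tag{4.2}$$
Integrals of smooth functions against $dX$ are defined by parts.

**Lemma 4.2.** *If $X^{\Lambda,\beta}$ almost surely has a clock, then*
$$\Lambda([1/\lambda,\infty))=0,\qquad\int\frac{\Lambda(dc)}{1-\lambda c}<\infty. \tag{4.3}$$
*If (4.3) holds, then almost surely, for every clock, $H(-\infty)$ exists in $(-\infty,0]$ and equals $\lim_{t\to-\infty}\lambda te^{\Phi(t)/\lambda}$.*

*Proof.* Choose $x_1\le0$ with $\tau_*>0$ on $(-\infty,x_1]$. For $x<x_1$ let $I(x)=\int_x^{x_1}e^{y/\lambda}dX(y)$. Then
$$H(x)=H(x_1)+I(x)+\lambda^{-1}\int_x^{x_1}e^{y/\lambda}Z(y)\,dy. \tag{4.4}$$
Since $H\le0$ near $-\infty$, the existence of a clock forces $\limsup_{x\to-\infty}I(x)<\infty$.

The mean of $I(x)$ is $\mu(x)=\int_x^{x_1}e^{y/\lambda}\tau_*(y)\,dy$. Integration by parts gives
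$$\operatorname{Var}I(x)\le-\int_x^{x_1}e^{y/\lambda}\tau_*'(y)\,dy\le|\mu'(x)|+\mu(x)/\lambda.$$
The function $|\mu'|/\mu^2$ is integrable near $-\infty$, so it tends to zero along some sequence. If $\mu(-\infty)=\infty$, Chebyshev's inequality gives $I\to\infty$ in probability along that sequence, a contradiction. Hence $\mu(-\infty)<\infty$. This is equivalent to (4.3), because
$$\int_0^\infty e^{-u/\lambda}\,\frac{e^{cu}-1}c\,du$$
equals $\lambda^2/(1-\lambda c)$ for $c<1/\lambda$ and is infinite otherwise.

Under (4.3) the mean of $I$ converges and its variance is bounded, so $I(-\infty)$ exists almost surely. The last term of (4.4) is monotone and $H$ is eventually non-positive. So $H(-\infty)$ exists and is finite. Finally, $H(\Phi(t))=\lambda te^{\Phi(t)/\lambda}$. ∎

### 4.2. Bounds on clocks

Let $T$ be a clock for $X^\rho$, and set
$$D=T-T_*,\qquad O(x)=\int_{-\infty}^xe^{(y-x)/\lambda}\,dM(y).$$
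By dominated convergence, $e^{x/\lambda}T_*(x)\to-\lambda\rho(\{1/\lambda\})$ as $x\to-\infty$. By Lemma 4.2, condition (2.6) therefore says that $e^{x/\lambda}(\lambda D-Z)\to0$. By (2.4) and (4.2), it is equivalent to
$$\lambda D(x)=Z(x)-O(x)-\frac1\lambda\int_{-\infty}^xe^{(y-x)/\lambda}Z(y)\,dy. \tag{4.5}$$

Assume (4.5). Given $x$, let $z=\sup\{y\le x:Z(y)=0\}$. Then $T$ is constant on $[z,x]$, and $Z(z-)=0$ because $Z$ has no negative jumps. So (4.5) gives
$$T(x)\le T_*(z)+|O(z-)|/\lambda. \tag{4.6}$$
Inserting this in $dZ=dM+\lambda\,dD+D\,dx$, we obtain for $y\in[z,x]$
$$Z(y)\le M(y)-M(z-)+\frac{y-z}\lambda|O(z-)|-\lambda\big(T_*(y)-T_*(z)\big)-\int_z^y\big(T_*-T_*(z)\big). \tag{4.7}$$

Let $v=T_*'$. This function is non-increasing, bounds the variance of $M$ per unit length, and satisfies $v(x-u)\le e^{u/\lambda}v(x)$ for $u\ge0$. Put
$$w(x)=v(x)^{1/2}(1+|x|)^{2/3},\qquad x\le0.$$
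By Doob's inequality, the oscillation of $M$ on $[-k,-k+2]$ exceeds $Aw(-k)$ with probability $O(A^{-2}(1+k)^{-4/3})$. Hence there is an almost surely finite $A$ such that
$$|M(y)-M(x)|+|O(x)|\le Aw(x)\qquad(x\le0,\ x\le y\le x+1). \tag{4.8}$$
The bound on $O$ follows from the bound on $M$ by summing over unit intervals, since $w(x-u)\le e^{u/(2\lambda)}(1+u)^{2/3}w(x)$.

**Lemma 4.3.** *Suppose that $T_*'\ge\kappa>0$ and that (4.8) holds with $(1+|x|)^{2/3}$ in place of $w(x)$. Then there is $C=C(A,\kappa,\lambda)$ such that, for $x\le0$,*
$$Z(x)+|D(x)|\le C(1+|x|)^2,\qquad T(x)\le\kappa x/2+C.$$

*Proof.* With $u=x-z$, inequality (4.7) gives
$$Z(x)\le C'(1+u)(1+|x|+u)^{2/3}-\kappa u^2/2.$$
Maximising over $u\ge0$ bounds $Z$. Then (4.5) bounds $D$, and (4.6) bounds $T$. ∎

### 4.3. Proof of Theorem 2.4

**Case 1: $\rho$ is not a multiple of $\delta_0$.** Now $v$ grows exponentially at $-\infty$, so $w=o(v)$.

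For $k\in\mathbb N$, define $(T_k,Z_k)$ by $Z_k=0$ and $T_k=T_*-O/\lambda$ on $(-\infty,-k]$, and by (2.5) on $[-k,\infty)$. These pairs satisfy (4.5), and they satisfy (4.7) for $x\ge-k$. The following estimates apply to them and to every clock satisfying (2.6). All constants depend only on $\rho$, $\lambda$ and the path $M$.

Let $\ell=\min(1,\lambda/10)$. If $x-z\ge\ell$, then (4.7) at $y=z+\ell$ gives
$$0\le Cw(z)-\lambda\ell e^{-\ell/\lambda}v(z).$$
This fails for all $z$ below some $x_0\le0$. Consequently, for $x\le x_0$,
$$x-z<\ell,\qquad Z(x)+|D(x)|\le Cw(x), \tag{4.9}$$
where we used (4.7) for $Z$ and then (4.5) for $D$.

Let $(T,Z)$ and $(T',Z')$ be two such pairs, both solving (2.5) on $[-k,\infty)$. Take $x\in[-k+\ell,x_0]$, and let $z$ be defined by $Z$. We have $Z(z-)=0\le Z'(z-)$. On $[z,x]$, the function $T$ is constant and $T'$ is non-decreasing. Subtracting the equations gives $Z(x)-Z'(x)\le\int_z^x(T-T')$. By symmetry,
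$$|Z(x)-Z'(x)|\le\int_{x-\ell}^x|T-T'|. \tag{4.10}$$

Put $\gamma=2/(3\lambda)$ and $\|f\|=\sup_{x\le x_0}e^{\gamma x}|f(x)|$. Since $e^{\gamma x}w(x)\to0$ at $-\infty$, the norm $\|Z-Z'\|$ is finite. Equation (4.5) gives
$$\lambda\|T-T'\|\le4\|Z-Z'\|.$$
Note that $4\ell e^{\gamma\ell}/\lambda<1/2$. Using (4.10) to the right of $-k+\ell$ and (4.9) to the left, we get
$$\|Z-Z'\|\le\max\big(\tfrac12\|Z-Z'\|,\ \varepsilon_k\big),\qquad\varepsilon_k=C\sup_{x\le-k+\ell}e^{\gamma x}w(x)\to0.$$

So $(T_k,Z_k)$ is Cauchy, and any clock satisfying (2.6) equals its limit on $(-\infty,x_0]$. By (3.2), the convergence and the uniqueness extend to $\mathbb R$, and the limit satisfies (2.5). It also satisfies (4.5) and the bound in (4.9).

We have $T(-\infty)=-\infty$ because $w=o(|T_*|)$, and $T(\infty)=\infty$ because $X^\rho(x)/x\to-\infty$. Each $T_k$ and $Z_k$ is adapted to the increments of $X^\rho$, so the limit is non-anticipating. This proves (i) and (ii) in Case 1.

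**Case 2: $\rho=\kappa\delta_0$.** Put $V(x)=T(x)-\lambda\kappa-\kappa x$. Then (2.5) becomes
$$dV=dT-\kappa\,dx,\qquad dZ=\sqrt\kappa\,dB+V\,dx+\lambda\,dT.$$
Measure $x$ in units of $\lambda$, measure $Z$ in units of $\sqrt{\kappa\lambda}$, and measure $V$ and $T$ in units of $\sqrt{\kappa/\lambda}$. This gives the diffusion of [4], with gravitational constant $\sqrt{\kappa\lambda^3}$.

By [4, Theorems 2.1 and 2.2], from every starting point the diffusion converges in total variation to a unique stationary law, and $\sup V=\infty$ almost surely. In our units, the stationary law has
$$V\sim\mathcal N\big(-\lambda\kappa,\ \kappa/(2\lambda)\big). \tag{4.11}$$
The two-sided stationary process gives a non-anticipating clock. For this clock $H(x)\to0$ in probability as $x\to-\infty$, so (2.6) holds by Lemma 4.2.

For uniqueness, we first show that the convergence to stationarity is uniform on compact sets. Let $K\subset\{V<R\}$ be compact, and let $\sigma=\inf\{x:V(x)>R\}$. As $V$ can increase only when $Z=0$, we have $(V,Z)(\sigma)=(R,0)$. By (3.1), $\mathbb P(\sigma<L)$ is lower semicontinuous in the starting point. It increases to $1$ with $L$, hence uniformly on $K$ by Dini's argument. The strong Markov property at $\sigma$ gives the claim.

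Now take any non-anticipating clock satisfying (2.6). By (3.2), $(V,Z)$ is Markov with the above transition probabilities. Lemma 4.3 bounds $|V(0)|+Z(0)$ by a finite function $C(M)$. The equations for $(V,Z)$ are invariant under translation, so $|V(x)|+Z(x)\le C(\Theta_xM)$. The laws of $(V,Z)(x)$ are therefore tight. Letting the starting position tend to $-\infty$ shows that they all equal the stationary law. Since $(V,Z)$ determines $(X^\rho,T)$, part (i) follows.

**Proof of (iii).** The identity $g_t=\mathsf G_{t-s}g_s$ is (3.2) with $a=\Phi(s)$. Since the clock is non-anticipating, $\Phi(s)$ is a stopping time for a filtration in which $X^\rho$ has independent increments. By the strong Markov property, (4.1) and Lemma 4.1(i), $g_s$ is a mixture of the $W^\theta$. Lemma 3.4 and Theorem 2.1(iii) finish the proof. ∎

## 5. Classification of eternal versions

This section proves Theorem 2.5. Section 5.1 disposes of finite mass. Section 5.2 attaches a two-sided path to every other eternal process. Section 5.3 identifies the law of this path, and Section 5.4 identifies its clock.

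### 5.1. Finite mass

Only finite mass is lost in finite time. So finiteness of the mass does not depend on $t$, and has probability $0$ or $1$ under an extreme law.

**Lemma 5.1.** *An eternal MCLD($\lambda$) of finite mass is the zero process.*

*Proof.* Fix $s\le t$, and run the process from time $s$ with independent exponential alarms for each block and each pair of blocks. The total rate is finite, so the set of initial blocks deleted by time $t$ is finite.

This set equals $J$ exactly when three things happen:

- the system restricted to $J$ dies out by time $t$;
- no alarm joining $j\in J$ to $J^c$ rings before $j$ dies in that system;
- no deletion alarm in $J^c$ rings by time $t$.

These conditions do not involve the alarms of pairs within $J^c$. So, given $J$, the surviving blocks evolve as an MC.

Consider the list of blocks at time $s$ which survive until time $t$. By the above, its laws for $s\le t$ are marginals of an eternal MC. By Proposition 1.2(i) and Lemma 3.4, $\mathbf m_t$ has at most one block. As this holds for every $t$, the probability that $\mathbf m_t$ has mass at least $\varepsilon$ is at most $e^{-\lambda\varepsilon(t-s)}$. Let $s\to-\infty$. ∎

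### 5.2. Lifting to paths

**Definition 5.2.** An *orbit* is a random sequence $(h_n)_{n\ge0}$ in $\mathcal D$ such that $h_n=\mathsf G_1h_{n+1}$ and each $h_n$ is a mixture of the $W^\theta$. Its *projection* is $\mathbf m_t=\mathcal E(\mathsf G_{t+n}h_n)$, for any $n\ge-t$.

**Proposition 5.3.** *Projection is a bijection from laws of orbits to eternal MCLD($\lambda$) laws of infinite mass. It commutes with mixtures, and so does its inverse.*

*Proof.* The projection is an eternal MCLD($\lambda$) by Lemma 3.4 and Theorem 2.1(iii).

Let $P$ be an eternal law of infinite mass. By Theorem 2.1(iii) and Kolmogorov's extension theorem, there is a sequence $(f_n)$ of non-increasing functions with the following properties: $f_n$ has exponential levels, its length law is the marginal of $P$ at time $-n$, and $f_n=\overline{\mathsf G_1f_{n+1}}$. The law of this sequence is unique and depends linearly on $P$. For $n\ge k$ put
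$$F_{n,k}=\Theta_{\Phi_{f_n}(n-k)}f_n.$$
This function encodes the blocks at time $-n$ which survive until time $-k$.

*Uniqueness.* If $(h_n)$ projects to $P$, we may take $f_n=\bar h_n$. Lemma 3.2 then gives $F_{n,k}=\overline{\mathsf L_{k-n}h_k}$. Hence, for $x>0$,
$$\mathsf L_{n-k}F_{n,k}(x)=\inf_{y\le x}\big(h_k(y)+(n-k)(x-y)\big)\ \uparrow\ h_k(x-)\qquad(n\to\infty). \tag{5.1}$$
So the orbit is a fixed measurable function of $(f_n)$. This also gives the statement about mixtures.

*Existence.* Fix $k$. By Lemma 3.5, each $F_{n,k}$ has exponential levels. By Theorem 2.1(ii) and Lemma 3.2,
$$F_{n,k}=\overline{\mathsf L_1F_{n+1,k}}.$$
Proposition 1.1 now shows that the length laws of $F_{n,k}$, $n\ge k$, are marginals of an eternal MC of infinite mass.

By Proposition 1.2(i) and Lemma 3.4, there is a mixture $W$ of the $W^\theta$ such that $F_{n,k}\overset d=\overline{\mathsf L_{k-n}W}$ for every $n$. Both sequences obey the same recursion, so the equality in law holds jointly in $n$. Therefore the limit in (5.1) defines a path $h_k$ with the law of $W$, and $\bar h_k=F_{k,k}=f_k$.

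Finally, let $d=\Phi_{f_{k+1}}(1)=\Phi_{h_{k+1}}(1)$. Then $F_{n,k}=\Theta_dF_{n,k+1}$, so
$$\mathsf L_{n-k}F_{n,k}=\mathsf L_1\Theta_d\,\mathsf L_{n-k-1}F_{n,k+1}.$$
Let $n\to\infty$. Since $h_{k+1}$ is continuous at $d$, we get $h_k=\mathsf G_1h_{k+1}$. ∎

An orbit can be glued into one path. Let $a_n=-\Phi_{h_n}(n)$, which decreases to a limit $a_\infty\ge-\infty$. Define $X$ and $T$ on $(a_\infty,\infty)$ by
$$X(0)=0,\qquad\Theta_{a_n}X=\mathsf L_nh_n,\qquad T(a_n+\cdot)=T_{h_n}-n,$$
where the last two identities are on $[0,\infty)$. These definitions are consistent by Theorem 2.1(ii). Moreover (2.5) holds, $\Phi(-n)=a_n$, and the projection is $\mathcal E(\mathsf L_t\Theta_{\Phi(t)}X)$.

Write $\vartheta(\Theta_xX)=(\kappa,\tau(x),\mathbf c(x))$. By (3.4), $\tau$ is finite and non-increasing, and $\tau(\infty)=-\infty$.

Let $\mathcal G_n$ be generated by $\vartheta(h_k)$ for $k\ge n$, together with $\Phi_{h_k}(1)$ and the path $h_k$ stopped there, for $k>n$. These $\sigma$-algebras decrease, and $\mathcal G_n$ determines $\Theta_{a_n}X$ to the left of $0$. By the strong Markov property after (3.4),
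$$\text{given }\mathcal G_n,\text{ the path }\Theta_{a_n}X\text{ on }[0,\infty)\text{ has the law of }W^{\theta_n},\qquad\theta_n=\vartheta(\Theta_{a_n}X). \tag{5.2}$$

### 5.3. The law of the two-sided path

From now on, fix an extreme eternal law of infinite mass, and its orbit. By (5.2), conditioning on an event of $\mathcal G_\infty=\bigcap\mathcal G_n$ produces another orbit. Extremality and Proposition 5.3 therefore imply that $\mathcal G_\infty$ is trivial.

**Lemma 5.4.** *Almost surely $a_\infty=-\infty$.*

*Proof.* Put $L=\lambda/2$ and $J_n=X(a_n+L)-X(a_n)-L\tau(a_n+L)$. Since $Z(a_n)=0$ and $T\ge-n$ on $[a_n,\infty)$, equation (2.5) gives
$$X(a_n+L)-X(a_n)\le Z(a_n+L)-\lambda T(a_n+L)-\lambda n/2.$$
If $a_\infty>-\infty$, the points $a_n+L$ stay in a compact subset of $(a_\infty,\infty)$. On this event, therefore, $J_n\to-\infty$.

On the other hand, by (5.2) and (3.4), the conditional law of $J_n$ is that of
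$$\sqrt\kappa B(L)+\tfrac12\kappa L^2+\sum_i\big(c_i\mathbf 1\{\xi_i\le L\}-c_i^2L\mathbf 1\{\xi_i>L\}\big).$$
With $u=c_iL$, the $i$th summand has mean $c_i(1-e^{-u}-ue^{-u})$ and variance $c_i^2(1+u)^2e^{-u}(1-e^{-u})$. The ratio of variance to mean is continuous in $u>0$. It tends to $2/L$ at $0$ and to $0$ at infinity, so it is bounded.

Hence $J_n$ has conditional mean $\mu\ge0$ and conditional variance at most $C\mu$, where $C$ depends only on $\lambda$. Chebyshev's inequality gives
$$\mathbb P(J_n\le-R)\le\sup_{\mu\ge0}\frac{C\mu}{(R+\mu)^2}\le\frac CR.$$
By Fatou's lemma, $\mathbb P(a_\infty>-\infty)\le C/R$ for every $R$. ∎

Thus $T$ is a clock for $X$.

**Proposition 5.5.** *There are deterministic $\Lambda,\beta$ as in Definition 2.2 and, on an extension of the probability space, a real random variable $o$ such that $\Theta_oX$ has the law of $X^{\Lambda,\beta}$.*

*Proof.* Let $Q(x)=\kappa+\sum_i(c_i(x)\wedge1)^3$, a finite non-increasing function. Consider the random element
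$$\big(X,\ (\tau(j),Q(j))_{j\in\mathbb Z},\ (a_k)_{k\ge0}\big),$$
with the Skorokhod topology for $X$. By backward martingale convergence, its conditional law given $\mathcal G_n$ converges weakly to its law, almost surely. Fix a realisation $(\mathbb P_n)$ of the conditional laws for which this convergence and (5.2) hold.

Under $\mathbb P_n$, the parameter $\theta_n$ is deterministic. We write $\kappa$, $c_i$ and $\xi_i$ for the quantities belonging to $W^{\theta_n}=\Theta_{a_n}X$. Let $r_n$ be a $\mathbb P_n$-median of $-a_n$. By Lemma 5.4, $r_n\to\infty$. Put
$$o_n=a_n+r_n,\qquad\Lambda^n=\kappa\delta_0+\sum_ic_i^3e^{-c_ir_n}\delta_{c_i},\qquad\beta_n=\mathbb E_n\tau(o_n).$$
Each of the events $\{o_n\ge0\}$ and $\{o_n\le0\}$ has $\mathbb P_n$-probability at least $1/2$. For $x\ge-r_n$, formula (3.4) gives
$$\mathbb E_n\tau(o_n+x)=\beta_n-\int\frac{1-e^{-cx}}c\,\Lambda^n(dc),\qquad\operatorname{Var}_n\tau(o_n+x)\le\int ce^{-cx}\Lambda^n(dc). \tag{5.3}$$

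*Step 1: compactness of the parameters.* Fix $L\in\mathbb N$. For large $n$, the variable $Q(o_n-L)$ has mean $\int(1\vee c)^{-3}e^{cL}\Lambda^n(dc)$, and variance at most its mean. With probability at least $1/2$ it is at most $Q(-L)$, which is tight. By Chebyshev's inequality its mean is bounded.

As $L$ is arbitrary, along a subsequence $\Lambda^n$ converges weakly to a finite measure $\Lambda$, together with all exponential moments. Next, $\tau(o_n)$ has bounded variance, and lies on either side of the tight variable $\tau(0)$ with probability at least $1/2$. So $\beta_n$ is bounded, and we may assume that $\beta_n\to\beta$.

*Step 2: tightness of $o_n$.* The variance of $\tau(o_n+L)$ is bounded uniformly in $L\ge0$ and large $n$. With probability at least $1/2$ we have $\tau(o_n+L)\le\tau(L)$. Since $\tau(\infty)=-\infty$, it follows that
$$\lim_{L\to\infty}\lim_{n\to\infty}\mathbb E_n\tau(o_n+L)=-\infty.$$
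By (5.3), $\int c^{-1}\Lambda(dc)=\infty$. Also, $o_n\le-L$ implies $\tau(o_n+L)\ge\tau(0)$. Hence $\limsup_n\mathbb P_n(o_n\le-L)\to0$ as $L\to\infty$.

For the other tail, note that
$$\tau(o_n-L)-\tau(o_n)\ge\kappa L+\sum_i(c_i\wedge1)^2\mathbf 1\{r_n-L<\xi_i\le r_n\}.$$
The right side has mean at least $L\int(1\vee c)^{-2}\Lambda^n(dc)$, and variance at most its mean. On $\{o_n\ge L\}$ it is bounded by the tight variable $\tau(0)-\tau(o_n)$. Since $\Lambda\ne0$, we get $\limsup_n\mathbb P_n(o_n\ge L)\to0$.

*Step 3: the Poisson limit.* Let $\phi$ be a step function supported in $[-L,L]$, and consider $\int\phi\,d(\Theta_{o_n}X)$. Its mean is $\int\phi(x)\,\mathbb E_n\tau(o_n+x)\,dx$, which tends to $\int\phi\,\tau_*$. Its centred part is a Gaussian variable of variance $\kappa\int\phi^2$ plus the independent centred sum of the variables $\eta_j=c_j\phi(\xi_j-r_n)$.

Put $u_j=\mathbb E_ne^{i\eta_j}-1$. Then $|u_j|\le Cc_j^2e^{-c_j(r_n-L)}$. Both $1+u_j$ and $e^{u_j}$ have modulus at most $1$. Replacing the first by the second for every $j$ therefore changes the characteristic function by at most
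$$\sum_j|u_j|^2\le C^2\sup_{c\ge0}\big(ce^{-cr_n}\big)\int e^{2Lc}\Lambda^n(dc)\to0.$$
After this replacement, the logarithm of the characteristic function of the centred part is the right side of (2.3) with $\Lambda^n$ in place of $\Lambda$. So $\Theta_{o_n}X$ converges to $X^{\Lambda,\beta}$ in finite-dimensional distributions.

By Step 2, along a further subsequence $(X,o_n)$ converges in law to a pair $(X,o)$ whose first coordinate has the original law. For all but countably many $x$, the limit path is almost surely continuous at $o+x$. Increments between such points converge in law, and right-continuity identifies $\Theta_oX$. ∎

### 5.4. Proof of Theorem 2.5

**Every non-zero extreme law is some $P^\rho$.** By Lemma 5.1 the mass is infinite, so Section 5.3 applies. The path $\Theta_oX$ has the clock $T(o+\cdot)$. By Lemma 4.2, condition (4.3) holds and the limit
$$\lambda b=\lim_{t\to-\infty}|t|\,e^{(\Phi(t)-o)/\lambda}=\lim_{n\to\infty}ne^{(a_n-o)/\lambda}$$
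exists in $[0,\infty)$.

We claim that $a_n-o$ is $\mathcal G_n$-measurable, up to null sets. If $\Lambda((0,\infty))>0$, then by Lemma 4.1(ii) the past of $\Theta_{a_n}X$ determines $\Lambda_{a_n-o}$ on $(0,\infty)$, and hence $a_n-o$. Otherwise $\Lambda=\kappa\delta_0$ with $\kappa>0$, and $\tau(a_n)=\beta-\kappa(a_n-o)$. This proves the claim. Since $\mathcal G_\infty$ is trivial, $b$ is deterministic.

Define
$$\rho(dc)=\frac{\Lambda(dc)}{1-\lambda c}+b\,\delta_{1/\lambda}(dc)\in\mathcal R.$$
Replacing $o$ by $o+a$ changes $\rho$ to $\rho_a$, and decreases $\beta+\lambda|\rho|$ by $T_*(a)$. Since $T_*$ is onto, we may arrange that $\beta=-\lambda|\rho|$. Then $\Theta_oX$ has the law of $X^\rho$, and its clock satisfies (2.6). The choice of origin does not affect the projection.

If $\rho$ is not a multiple of $\delta_0$, Theorem 2.4(ii) shows that our law is $P^\rho$.

If $\rho=\kappa\delta_0$, we must check that the clock is non-anticipating. Fix $x$. On the $\mathcal G_n$-measurable event $\{a_n\le o+x\}$, apply (5.2) and the Markov property at the $\mathcal G_n$-measurable position $o+x-a_n$. Given $\mathcal G_n$ and the path up to that position, $\Theta_{o+x}X$ has the law of $W^{(\kappa,\beta-\kappa x,\mathbf 0)}$. This law is deterministic, and the conditioning determines the clock up to that position. Let $n\to\infty$ and apply Theorem 2.4(i).

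**The laws $P^\rho$ are distinct and extreme.** The orbit of $P^\rho$ is $h_n=g_{-n}$. Its glued path is $\Theta_aX^\rho$, where $a=\Phi(0)$. We recover $\rho$ from the orbit in three steps.

First, $\vartheta$ gives $\Lambda_a(\{0\})$, Lemma 4.1(ii) gives the rest of $\Lambda_a$, and (2.6) gives $\rho_a(\{1/\lambda\})$. So we know $\rho_a$.

Second, since $M(x)/x\to0$, we know
$$\tau_*(a)=\lim_{x\to\infty}\frac1x\Big(\Theta_aX^\rho(x)+\int_0^x\!\!\int\frac{1-e^{-cy}}c\,\Lambda_a(dc)\,dy\Big).$$

Third, (2.4) gives
$$-\tau_*(a)-\lambda|\rho_a|=T_*(a)=\int\frac{e^{ca}-1}c\,\rho_a(dc).$$
With the measure $\rho_a$ held fixed, the last integral is strictly increasing in $a$. This determines $a$, and hence $\rho$.

So there is a measurable function $R$ of the orbit which equals $\rho$ almost surely under $P^\rho$, for every $\rho$. By Proposition 5.3, the laws $P^\rho$ are distinct.

Finally, decompose $P^\rho$ into extreme laws. Almost all of these have infinite mass, and so have the form $P^{\rho'}$. Lifting commutes with mixtures, so $R=\rho$ almost surely under almost all of them. Hence $\rho'=\rho$, and $P^\rho$ is extreme. The zero process is clearly extreme. ∎

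## 6. Applications

### 6.1. Invariant distributions

*Proof of Corollary 2.6.* Let $s=T_*(a)$. By (2.4) and (4.5), the pair $(\mathsf L_s\Theta_aX^\rho,\ T(a+\cdot)-s)$ satisfies the conditions of Theorem 2.4(i) for $\rho_a$. Thus a time shift by $s$ maps $P^\rho$ to $P^{\rho_a}$. In particular, $P^{\kappa\delta_0}$ is stationary.

The mixing measure of a stationary eternal law is unique, so it is invariant under the time shift by $1$. This shift strictly decreases $|\rho|$ unless $\rho$ is a multiple of $\delta_0$. Hence only those multiples and the zero process can occur.

Let $\rho=\kappa\delta_0$ and $U_0=-\lambda\kappa-\kappa\Phi(0)$. By the strong Markov property, $\mathbf m_0^\rho$ has law $\mathcal M(\kappa,U_0,\mathbf 0)$ given $U_0$. For $u\in\mathbb R$ and $x=-\lambda-u/\kappa$,
$$\{U_0>u\}=\{\Phi(0)<x\}=\{T(x)>0\}=\{V(x)>u\}.$$
So $U_0$ has the Gaussian law (4.11). ∎

### 6.2. Frozen percolation started from the empty graph

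*Proof of Theorem 2.8.* Put $N=n^{1/3}$. The process $N^{-2}\mathbf M_n(u/N)$, $u\ge0$, is an MCLD($\lambda$) started from $n$ blocks of size $N^{-2}$. Realise it from $f=f_{\mathbf m}$ as in Proposition 1.1. By (3.3), the deletion times are given by $T_f$.

With $f(0-)=0$, the downward steps of $f$ are independent exponentials with means $N^2/(n-i+1)$, $1\le i\le n$. Let $\Gamma(x)=-N^2\log(1-x/N)$. For fixed $\delta>0$ and $x\le(1-\delta)N$, the process $f+\Gamma$ is within $O(1/N)$ of a martingale with independent steps. The variance of this martingale per unit length is asymptotic to $\Gamma''(x)=(1-x/N)^{-2}$.

*Step 1: the deterministic clock.* Let $\psi_n$ solve $\lambda\psi_n'+\psi_n=\Gamma'$ with $\psi_n(0)=0$. Then
$$\lambda\psi_n'(x)=Ne^{-x/\lambda}+\int_0^xe^{(y-x)/\lambda}\,\Gamma''(y)\,dy. \tag{6.1}$$
In particular, $\psi_n'\ge1$ once $N\ge\lambda$. From $\psi_n=\Gamma'-\lambda\psi_n'$ we get $\psi_n(\alpha N)/N\to1/(1-\alpha)$ for $0<\alpha<1$, and
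$$\psi_n(\lambda\log N+y)=N+\lambda\log N+y-e^{-y/\lambda}-\lambda+o(1).$$

Define $x_n$ by $\psi_n(x_n)=Nt_n$. By monotonicity, $x_n\to\infty$, $x_n/N\to1-1/t$ and $Ne^{-x_n/\lambda}\to\lambda b$. So (6.1) gives, locally uniformly,
$$\psi_n'(x_n+x)\to t^2+be^{-x/\lambda}=T_*'(x). \tag{6.2}$$

*Step 2: the random clock.* On $[-x_n,N-x_n)$, put
$$X_n=\mathsf L_{Nt_n}\Theta_{x_n}f,\qquad T_n=T_f(x_n+\cdot)-Nt_n,\qquad T_{*n}=\psi_n(x_n+\cdot)-Nt_n.$$
Then (2.5) holds with some $Z_n$. The first identity in (2.4) holds with $T_{*n}$ and $M_n=\Theta_{x_n}(f+\Gamma)$. By the functional central limit theorem and (6.2), $X_n\Rightarrow X^\rho$ locally uniformly.

Just to the left of $-x_n$, both $Z_n$ and $D_n=T_n-T_{*n}$ vanish. Extend them by zero, and extend $M_n$ as a constant. Then (4.5) holds. The zeros of $Z_n$ form a finite subset of $[-x_n,0]$ containing $-x_n$, so (4.6) and (4.7) hold with $z$ in place of $z-$.

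The variance of $M_n$ per unit length is bounded on $(-\infty,2]$. Doob's inequality therefore gives (4.8) with weight $(1+|x|)^{2/3}$ and tight constants $A_n$. The proof of Lemma 4.3 now yields tight constants $C_n$ such that
$$Z_n(x)+|D_n(x)|\le C_n(1+|x|)^2,\qquad T_n(x)\le x/2+C_n\qquad(-x_n\le x\le0). \tag{6.3}$$

From any subsequence, extract one along which $X_n$, $C_n$ and all $(T_n,Z_n)(-k)$, $k\in\mathbb N$, converge jointly in law. Realise this convergence almost surely. By (3.1) and (3.2), $(T_n,Z_n)$ converges locally uniformly to a solution $(T,Z)$ of (2.5) driven by $X^\rho$.

By (6.3), $T$ is a clock and $e^{x/\lambda}(\lambda D-Z)\to0$ at $-\infty$. So (2.6) holds. The clock is non-anticipating, because $f$ has independent increments and independence passes to weak limits. Theorem 2.4(i) identifies the limit, so the whole sequence converges in law.

*Step 3: the window process.* Let $\Phi_n$ be the right-continuous inverse of $T_n$. It converges to $\Phi$ at the continuity points of $\Phi$.

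By the strong Markov property, $T$ increases immediately after the first zero of $Z$ following any rational point. So $Z>0$ in the interior of each interval on which $T$ is constant. On a compact part of such an interior, $Z_n>0$ for large $n$, and then $T_n$ is constant there. Thus each jump of $\Phi$ is the limit of a single jump of $\Phi_n$. For monotone functions, these two facts give $J_1$ convergence.

Put $q_n=1-x_n/N$. We have $Nt_nq_n=N-\lambda q_n\psi_n'(x_n)$, and hence
$$\begin{aligned}N\big(\Omega_n(t_n+s/N)-1\big)&=(Nt_n+s)\big(q_n-\Phi_n(s)/N\big)-N\\&=q_n\big(s-\lambda\psi_n'(x_n)\big)-(t_n+s/N)\Phi_n(s).\end{aligned}$$
This converges to $U_s/t$.

*Step 4: the components.* Fix $s$ at which $\Phi$ is almost surely continuous. Condition on the $k$ vertices alive at time $t'=t_n+s/N$. The graph is then Erdős–Rényi with $p=1-e^{-t'/n}$, by the argument of Lemma 5.1 (see also [14, Lemma 2.6]).

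By Step 3, $k/n\to1/t$ in probability and $k^{1/3}(kp-1)\Rightarrow t^{-4/3}U_s$. Aldous [1, Corollary 2 and Proposition 4] showed that if $k^{1/3}(kp-1)\to u$, then the component sizes divided by $k^{2/3}$ converge in law in $\ell_2^\downarrow$ to $\mathcal M(1,u,\mathbf 0)$. By Brownian scaling, $N^{-2}\mathbf M_n(t')$ converges to the mixture of the laws $\mathcal M(t^2,U_s,\mathbf 0)$. This is the law of $\mathbf m_s^\rho$.

Since $s$ can be arbitrarily negative, the Markov and Feller properties give convergence of all finite-dimensional distributions. The statements for $r=\infty$ follow from Section 6.1 with $\kappa=t^2$. ∎

**Remark 6.1.** The conjecture of [14] concerns the case $r=\infty$. It centres $\Omega_n$ at the curve $\omega_n(u)=uq(u)$, where $q'=-\lambda N^{-1}q/(1-uq)$ and $q(0)=1$. The solution is $q(u)=1-\psi_n^{-1}(Nu)/N$, so (6.2) gives $N(\omega_n(t_n+s/N)-1)\to-\lambda t$ locally uniformly in $s$. Therefore
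$$n^{1/3}(\Omega_n-\omega_n)(t_n+sn^{-1/3})\Rightarrow s/t-t\,\Phi(s).$$
This is the conjectured stationary limit. Its marginal law is $\mathcal N(0,1/(2\lambda))$.
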